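\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\IS}{\textsc{Independent Set}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\title{Separators and Inapproximability in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Small separators are a main source of approximation schemes on planar and geometric graphs. For dense graphs, their size is measured in terms of the number $m$ of edges. Bonnet and Chang [\emph{arXiv 2026}] gave a quasi-polynomial time approximation scheme for \IS{} on every hereditary class with separators of size $O(m^b)$, $b<1$, and asked whether there is a polynomial time one.

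We show that the answer is no, assuming the Exponential Time Hypothesis (ETH), and that it is no as soon as the separators exceed $\sqrt m$ by an unbounded factor. For every computable $g$ tending to infinity, however slowly, there is a hereditary class with separators of size $O(\sqrt{m\,g(m)})$ on which \IS{} has no polynomial time constant factor approximation. Grid induced minors of $n$-vertex graphs in this class have side length $O(g(n))$. For separators of size $O(m^b)$ with $b>1/2$, we rule out the ratio $2^{(\log n)^\beta}$ for every $\beta<2-1/b$. Finally, on graphs built by substitution from triangle-free unit ball graphs in $\mathbb R^3$, the best polynomial time ratio is $2^{(\log n)^{1/2\pm o(1)}}$.
\end{abstract}

\section{Introduction}

Since the work of Lipton and Tarjan~\cite{LT} and Baker~\cite{Baker}, a standard way to approximate a hard graph problem has been to delete a few vertices and solve the remaining pieces separately. Geometric intersection graphs contain large cliques, so the method does not apply to them directly. Fomin, Lokshtanov and Saurabh~\cite{FLS} showed that cliques are the only obstacle in unit disk graphs and map graphs. They obtained approximation schemes for problems in which cliques can be removed first, and asked how far such results extend, both to other graph classes and to problems such as \IS{}, in which they cannot.

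A general way to accommodate dense graphs is to measure separators by the number $m$ of edges. String graphs have balanced separators of size $O(\sqrt m\log m)$~\cite{Mat}, and indeed $O(\sqrt m)$~\cite{Lee} (see also~\cite{DRSW}). Graphs excluding a fixed induced minor have separators of size $m^{1/2+o(1)}$~\cite{KL}. On these graphs, Lokshtanov et al.~\cite{LPSXZ} gave subexponential algorithms and approximation schemes for vertex deletion problems. For \IS{} on polygons, there is a quasi-polynomial time approximation scheme (QPTAS)~\cite{AHW} and a polynomial time $\mathrm{OPT}^\varepsilon$-approximation~\cite{CPW}.

Recently, Bonnet and Chang~\cite{BC} proved that separators alone give a QPTAS for \IS{}. Their scheme works on every hereditary class with \emph{strongly edge-sublinear separators}, that is, separators of size $O(m^b)$ for some $b<1$. Bonnet and Hickingbotham~\cite{BH} had conjectured a polynomial time approximation scheme (PTAS) for every class excluding an induced minor. Bonnet and Chang asked whether a PTAS exists for all classes with strongly edge-sublinear separators.

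In this article we answer their question in the negative, under ETH. Not even a constant factor is achievable, and this remains so arbitrarily close to the separator bound of string graphs. For any computable, nondecreasing and unbounded $g$, we construct a hereditary class in which
\begin{itemize}\setlength\itemsep{0pt}
\item graphs with $m$ edges have balanced separators of size $O(\sqrt{m\,g(m)})$,
\item graphs with $n$ vertices exclude a grid of side $O(g(n))$ as an induced minor, and
\item \IS{} has no polynomial time constant factor approximation
\end{itemize}
(Theorems~\ref{thm:structure} and~\ref{thm:threshold}). So a separator theorem that loses an unbounded factor over $\sqrt m$ cannot by itself prove the conjecture of~\cite{BH}. The conjecture also fails, under ETH, if the excluded graph may grow with $n$ at any computable rate, even when that graph is planar.

For larger separators the lower bounds are much stronger (Theorem~\ref{thm:tradeoff}). With exponent $b>1/2$, no polynomial time algorithm has ratio $2^{(\log n)^\beta}$ with $\beta<2-1/b$. A constant ratio cannot be achieved in time $2^{(\log n)^\kappa}$ with $\kappa<b/(1-b)$. Thus quasi-polynomial time is necessary in the theorem of~\cite{BC}, and the power of $\log n$ in its exponent must tend to infinity as $b\to1$.

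Our approach is to replace the constraints of a hard instance by long paths. This shrinks both the separators and the gap. We then restore the gap by a lexicographic power, and show that the separators stay small. Amplification by lexicographic powers is due to Garey and Johnson~\cite{GJ}, and was applied within a structured class by Bonnet et al.~\cite{TW3} in the study of twin-width. Stretching a gap instance along paths is how Marx~\cite{Marx} proved lower bounds for approximation schemes. We encode constraints as conflicts as in~\cite{FGLSS}.

Getting arbitrarily close to $\sqrt m$ takes two further steps. The exponent of the power is proportional to the length of the paths, which must be unbounded, yet the power must have size polynomial in the alphabet. We therefore spread each value over many paths using an error-correcting code, so that a path vertex holds only a tiny part of it. (Codes serve as equality tests in earlier gap reductions, such as~\cite{KLM}.) We then discard the vertices of the power that involve more than a constant number of whole values.

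Finally, we determine the approximability of \IS{} on a class built from the unit ball graphs of~\cite{FLS}, and contrast it with the planar case (Theorem~\ref{thm:balls}). We do not settle the case of separators of size exactly $O(\sqrt m)$. In particular, our results leave open the existence of a PTAS on string graphs, and the conjecture of~\cite{BH} itself.

\section{Definitions and Notations}

Graphs are finite and simple, and logarithms are binary. We write $\alpha(G)$ for the maximum size of an independent set of $G$. A class is \emph{hereditary} if it is closed under induced subgraphs. An \emph{induced minor} is obtained by deleting vertices and contracting edges. A \emph{balanced separator} of an $n$-vertex graph is a vertex set whose deletion leaves components of at most $2n/3$ vertices. Separator bounds in terms of $m$ concern graphs with $m\ge1$ edges. For vertex weights $w$ we put $w(S)=\sum_{v\in S}w(v)$.

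\medskip\noindent\textbf{Substitution.}
To \emph{substitute} graphs $G_v$, $v\in V(Q)$, into a graph $Q$, take their disjoint union and add all edges between $G_u$ and $G_v$ for every $uv\in E(Q)$. We call $Q$ the \emph{quotient}. For a class $\cC$, let $\cC^*$ consist of the graphs obtained from single vertices by repeated substitution with quotients in $\cC$.

Each $G\in\cC^*$ thus has a rooted \emph{substitution tree}. Its leaves are the vertices of $G$, and every internal node carries a quotient from $\cC$ on its children. We identify a node with the set $X$ of leaves below it. This set is a \emph{module}: a vertex outside $X$ is adjacent to all of $X$ or to none of it. The class $\cC^*$ is closed under substitution, and it is hereditary whenever $\cC$ is.

The \emph{lexicographic power} $B^r$ has vertex set $V(B)^r$. Two tuples are adjacent if their entries in the first coordinate where they differ are adjacent in $B$. It is obtained by substituting copies of $B^{r-1}$ into $B$, and so $\alpha(B^r)=\alpha(B)^r$.

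\medskip\noindent\textbf{Sim-width.}
Consider a rooted binary tree whose leaves are the vertices of $G$. The \emph{value} of a node $Y$ is the maximum size of an induced matching of $G$ in which every edge has exactly one end in $Y$. The \emph{sim-width} of $G$ is the minimum, over all such trees, of the largest value of a node. It does not increase under taking induced minors~\cite{KKST}.

The $t\times t$ grid has sim-width $\Omega(t)$. Indeed, some node contains between a third and two thirds of the vertices, so $\Omega(t)$ edges leave it. Since degrees are bounded, a constant fraction of these edges form an induced matching.

\medskip\noindent\textbf{Constraint satisfaction.}
A \emph{2-CSP} consists of variables over an alphabet $\Sigma$ and $M$ constraints. Each constraint lists the allowed pairs of values for two distinct variables. We assume that every variable occurs in a constraint, so there are at most $2M$ variables. The instance is \emph{$\gamma$-unsatisfiable} if every assignment violates at least $\gamma M$ constraints. The \emph{$\gamma$-gap problem} is to distinguish satisfiable instances from $\gamma$-unsatisfiable ones.

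We use two known consequences of ETH~\cite{IPZ}. The conclusion of the first is called the Parameterized Inapproximability Hypothesis.

\begin{proposition}[\cite{GLRSW}]\label{prop:pih}
Assuming ETH, there is $\gamma>0$ such that the $\gamma$-gap problem cannot be solved in time $f(M)\,|\Sigma|^{O(1)}$ for any computable $f$.
\end{proposition}

The second follows from the sparsification lemma and the quasi-linear PCP theorem, together with the standard linear size reductions to bounded degree graphs.

\begin{proposition}[\cite{IPZ,BS,Dinur,PY,AK}]\label{prop:pcp}
Assuming ETH, there are $\gamma>0$ and a fixed alphabet such that the following hold for every $\eta>0$.
\begin{enumerate}\setlength\itemsep{0pt}
\item The $\gamma$-gap problem over this alphabet cannot be solved in time $2^{O(M^{1-\eta})}$.
\item Given an $N$-vertex graph $H$ of maximum degree at most $6$ and an integer $a$, one cannot distinguish $\alpha(H)\ge a$ from $\alpha(H)\le a-\gamma N$ in time $2^{O(N^{1-\eta})}$.
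\end{enumerate}
\end{proposition}

\section{Structure of Graphs Built from Networks}

In this section we define our classes and bound their separators and their sim-width.

\subsection{Separators in Networks.}

\begin{definition}
An \emph{$(h,s,\ell)$-network} is a graph whose vertex set is partitioned into $h+s\ell$ possibly empty cliques, called \emph{cells}. Of these, $h$ are \emph{hubs}. The others form $s$ \emph{wires}. A wire is a sequence $C_1,\dots,C_\ell$ of cells, together with two distinct hubs $C_0$ and $C_{\ell+1}$, called its \emph{ends}. Every edge either lies inside a cell or joins $C_i$ to $C_{i+1}$ for some wire and some $0\le i\le\ell$.
\end{definition}

An induced subgraph of a network is a network with the same parameters.

We need separators for weighted graphs, where the weight of a vertex is the size of the graph substituted for it. For a graph $Q$ with positive integer weights $w$, put
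\[
m(Q,w)=\sum_{uv\in E(Q)}w(u)w(v).
\]
We say that $S\subseteq V(Q)$ \emph{splits} $(Q,w)$ if every component of $Q-S$ is a single vertex or has weight at most $w(V(Q))/2$.

\begin{lemma}\label{lem:network}
Let $Q$ be an $(h,s,\ell)$-network with positive integer weights $w$, and let $m=m(Q,w)$. Then $(Q,w)$ is split by a set of weight at most
\[
3\sqrt m+6\min\bigl\{\sqrt{ms/\ell},\ m/\ell\bigr\}.
\]
\end{lemma}

\begin{proof}
For a cell $C$, let $m_C$ be the sum of $w(u)w(v)$ over the edges with at least one end in $C$. Then $m_C\le m$ and $\sum_C m_C\le 2m$.

We first find a set $S_C$ of weight at most $3\sqrt{m_C}$ such that every vertex of $C\setminus S_C$ is isolated in $Q-S_C$. For an empty cell take $S_C=\emptyset$. Otherwise let $z$ be a heaviest vertex of $C$, and put $W=w(C)$ and $R=W-w(z)$. Since $C$ is a clique,
\[
m_C\ \ge\ \frac12\Bigl(W^2-\sum_{v\in C}w(v)^2\Bigr)\ \ge\ \frac{WR}{2}\ \ge\ \frac{R^2}{2}.
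\]
Moreover $w(z)\,w(N(z))\le m_C$, so one of the sets $\{z\}$ and $N(z)$ has weight at most $\sqrt{m_C}$. Let $S_C$ be the union of that set and $C\setminus\{z\}$. Its weight is at most $(1+\sqrt2)\sqrt{m_C}$.

In the $i$th wire choose a cell $D_i$ minimizing $m_{D_i}$. Then $\sum_{i=1}^s m_{D_i}\le 2m/\ell$. By the Cauchy--Schwarz inequality, and because each $m_{D_i}$ is a nonnegative integer,
\[
\sum_{i=1}^s\sqrt{m_{D_i}}\ \le\ \min\bigl\{\sqrt{2ms/\ell},\ 2m/\ell\bigr\}.
\]

Form a graph on the cells other than $D_1,\dots,D_s$, joining two cells if the definition of a network allows edges between them. Every wire has lost a cell, so this graph is a forest. Give each of its nodes $C$ the weight $w(C)$, and choose a node $D_0$ whose removal leaves components of at most half the total weight. Let $S=\bigcup_{i=0}^s S_{D_i}$, which has the required weight. A component of $Q-S$ with at least two vertices avoids $D_0,\dots,D_s$. It therefore lies within one component of the forest minus $D_0$, and has weight at most $w(V(Q))/2$.
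\end{proof}

\subsection{Closure under Substitution.}

The next lemma shows that the cost of a separator does not accumulate over the levels of a substitution tree.

\begin{lemma}\label{lem:subst}
Let $f$ be nondecreasing. Suppose that for every $Q\in\cC$ and all positive integer weights $w$, some set of weight at most $f(m(Q,w))$ splits $(Q,w)$. Then every $G\in\cC^*$ with $m\ge1$ edges has a balanced separator of size at most $f(m)+\sqrt m$.
\end{lemma}

\begin{proof}
Let $n=|V(G)|\ge2$. Let $X$ be a deepest node of a substitution tree with $|X|>2n/3$. It is not a leaf, and each of its children has at most $2n/3$ vertices.

Let $A$ be the set of vertices outside $X$ with a neighbor in $X$. Since $X$ is a module, all edges between $A$ and $X$ are present. As $|A|<|X|$, we have $|A|^2\le|A||X|\le m$.

Let $Q$ be the quotient at $X$, and weight each child by its number of vertices. Then $m(Q,w)$ counts the edges of $G$ between distinct children, so it is at most $m$. Choose a set $S$ of weight at most $f(m)$ that splits $(Q,w)$. Delete from $G$ the set $A$ and the vertices of all children in $S$. Every remaining component lies outside $X$, lies inside one child, or has at most $|X|/2$ vertices. In each case it has at most $2n/3$ vertices.
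\end{proof}

\begin{lemma}\label{lem:sim}
An $(h,s,\ell)$-network has sim-width at most $h+1$, and at most $2$ if it has fewer than $\ell$ vertices. For $t\ge1$, graphs of sim-width at most $t$ are closed under substitution.
\end{lemma}

\begin{proof}
Order the vertices of the network component by component. Within a component, list the hub vertices first and then the wires one after another, each cell by cell. Take the binary tree whose internal nodes are the prefixes of this order.

The edges leaving a prefix lie in one component. Each has an end in a hub, or in the cell containing the last vertex of the prefix. A clique meets at most one edge of an induced matching, so every node has value at most $h+1$. If there are fewer than $\ell$ vertices, then every wire has an empty cell. Each component then meets at most one hub, and the bound becomes $2$.

For the second statement, take a tree for the quotient $Q$ and replace each leaf $v$ by a tree for $G_v$. Consider an induced matching leaving a node $Y$.

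Suppose first that $Y$ comes from the tree of $Q$. Every matching edge joins two different modules $V(G_u)$ and $V(G_v)$. No two matching edges meet the same one of these modules, since the matching is induced. Hence it projects to an induced matching of $Q$ of the same size, leaving the corresponding node.

Otherwise $Y\subseteq V(G_v)$ for some $v$. If a matching edge has an end outside $G_v$, then that end is adjacent to all of $Y$, and the matching has just one edge. If not, it is an induced matching of $G_v$. In all cases it has at most $t$ edges.
\end{proof}

We can now define the classes. Let $g$ be a nondecreasing function from the positive integers to the positive integers, and let $1/2<b<1$.
\begin{itemize}\setlength\itemsep{0pt}
\item $\cG_g$ is the class $\cC^*$, where $\cC$ consists of the edgeless graphs and all $(h,s,\ell)$-networks with $h\le g(\ell)$ and $s\le\ell\,g(\ell)$.
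\item $\cH_b$ is the class $\cC^*$, where $\cC$ consists of the edgeless graphs and all $(h,s,\ell)$-networks with $s\le\ell^{\,b/(1-b)}$.
\end{itemize}
Both classes are hereditary.

\begin{theorem}\label{thm:structure}
A graph in $\cG_g$ with $n$ vertices and $m\ge1$ edges has a balanced separator of size at most $10\sqrt{m\,g(m)}$. Its sim-width is at most $g(n)+1$, so its grid induced minors have side $O(g(n))$. A graph in $\cH_b$ with $m\ge1$ edges has a balanced separator of size at most $10m^b$.
\end{theorem}

\begin{proof}
Edgeless graphs are split by the empty set. For a weighted network, consider the minimum in Lemma~\ref{lem:network}. It vanishes when $m=0$, so let $m\ge1$.

For $\cG_g$, if $m\le\ell$ then $m/\ell\le\sqrt m$. If $m>\ell$ then $\sqrt{ms/\ell}\le\sqrt{m\,g(\ell)}\le\sqrt{m\,g(m)}$. So Lemma~\ref{lem:subst} applies with $f(m)=9\sqrt{m\,g(m)}$.

For $\cH_b$, put $D=b/(1-b)>1$. A minimum is at most a weighted geometric mean, so
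\[
\min\bigl\{\sqrt{ms/\ell},\ m/\ell\bigr\}
\le\bigl(\sqrt{m\ell^{D-1}}\bigr)^{\frac2{D+1}}\,(m/\ell)^{\frac{D-1}{D+1}}
=m^{\frac D{D+1}}=m^b .
\]
So Lemma~\ref{lem:subst} applies with $f(m)=9m^b$.

Finally, every quotient in a substitution tree of an $n$-vertex graph has at most $n$ vertices. For $\cG_g$, such a quotient is edgeless, or is a network with fewer than $\ell$ vertices, or satisfies $h\le g(\ell)\le g(n)$. Lemma~\ref{lem:sim} gives the bound on sim-width.
\end{proof}

\section{Applications}

We first give one reduction, and then use it with two choices of parameters.

\paragraph{From constraints to networks.}
By a \emph{code of length $p$} we mean a map $E\colon\Sigma\to\Lambda^p$ such that the images of distinct letters agree in at most $p/2$ coordinates. The identity on $\Sigma$ is a code of length $1$.

\begin{lemma}\label{lem:reduction}
Suppose we are given a 2-CSP $\Phi$ with $M$ constraints over $\Sigma$, a code $E\colon\Sigma\to\Lambda^p$, and positive integers $\ell$ and $r$. Put
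\[
s=2Mp,\qquad q=\frac{4r}{\ell+2},\qquad T=\bigl(s(\ell+2)\bigr)^r,\qquad
n_0=\bigl(2s\ell|\Lambda|\bigr)^r\bigl(2s|\Sigma|^2\bigr)^q .
\]
In time polynomial in $n_0$ and the input size, one can construct a graph $G$ with at most $n_0$ vertices and $\alpha(G)\le T$ such that:
\begin{enumerate}\setlength\itemsep{0pt}
\item $G$ has a substitution tree whose quotients are edgeless or are $(h,s,\ell)$-networks with $h\le3M$;
\item if $\Phi$ is satisfiable, then $\alpha(G)\ge T/2$;
\item if $\Phi$ is $\gamma$-unsatisfiable, then $\alpha(G)\le T\exp\bigl(-\frac{\gamma r}{4(\ell+2)}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a network $Q$. Every variable has a hub with one vertex for each letter of $\Sigma$. Every constraint has a hub with one vertex for each allowed pair. There are at most $3M$ hubs.

For each constraint $e$, each of its two variables $x$, and each $j\in\{1,\dots,p\}$, add a wire from the hub of $x$ to the hub of $e$. This gives $s$ wires. Each of the $\ell$ cells of this wire has one vertex for every symbol of $\Lambda$, and we say that the vertex \emph{shows} that symbol. A vertex in either end of the wire assigns some letter $\sigma$ to $x$, and we say that it shows $E(\sigma)_j$ on this wire. For $0\le i\le\ell$, join a vertex of $C_i$ to a vertex of $C_{i+1}$ exactly when they show different symbols on the wire.

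Give weight $1$ to every wire vertex. Give each hub vertex a weight equal to the number of wires ending at its hub. An independent set contains at most one vertex per cell, so its weight is at most $K=s(\ell+2)$. A satisfying assignment gives an independent set that meets every cell. It has weight $K$, of which $2s$ lies in the hubs.

Suppose that $\Phi$ is $\gamma$-unsatisfiable, and let $I$ be independent in $Q$. Call a wire \emph{broken} if $I$ misses one of its cells or one of its ends. By the choice of the weights, at most $K-w(I)$ wires are broken. On an unbroken wire, the chosen vertices all show the same symbol, including those in its two ends.

Assign to each variable the letter chosen by $I$ in its hub, or an arbitrary letter if $I$ misses that hub. Consider a constraint $e$ with fewer than $p/2$ broken wires. For each of its variables $x$, more than $p/2$ wires between $x$ and $e$ are unbroken. Hence $I$ meets both hubs, and the two chosen vertices assign to $x$ letters whose codewords agree in more than $p/2$ coordinates. These letters are equal. It follows that $e$ is satisfied.

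Thus each of the at least $\gamma M$ violated constraints has at least $p/2$ broken wires, and
\[
w(I)\ \le\ K-\frac{\gamma Mp}{2}\ =\ K\Bigl(1-\frac{\gamma}{4(\ell+2)}\Bigr).
\]

Let $B$ be obtained from $Q$ by substituting an edgeless graph on $w(v)$ vertices for each vertex $v$. Then $\alpha(B)$ is the maximum weight of an independent set of $Q$. The graph $B$ has $s\ell|\Lambda|$ wire vertices and at most $2s|\Sigma|^2$ hub vertices.

Let $G$ be the subgraph of $B^r$ induced by the tuples that have hub vertices in at most $q$ coordinates. There are at most $2^r$ choices for the set of these coordinates, so $G$ has at most $n_0$ vertices. They can be listed directly, without constructing $B^r$. Property~1 holds by construction. Since $\alpha(G)\le\alpha(B)^r$, we get $\alpha(G)\le T$ and Property~3.

If $\Phi$ is satisfiable, then $B$ has an independent set $J$ of size $K$ in which hub vertices form a fraction $2/(\ell+2)$. The set $J^r$ is independent in $B^r$. A uniformly random member of $J^r$ has $q/2$ hub coordinates in expectation. By Markov's inequality at least half of $J^r$ lies in $G$, which proves Property~2.
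\end{proof}

\paragraph{Inapproximability just above $\sqrt m$.}
We now prove the main result.

\begin{theorem}\label{thm:threshold}
Let $g$ be computable, nondecreasing and unbounded. Assuming ETH, \IS{} has no polynomial time constant factor approximation on $\cG_g$. It has none even in time $f(\alpha(G))\,n^{O(1)}$ for a computable $f$.
\end{theorem}

\begin{proof}
Suppose there is such an algorithm with ratio $\rho$. We may assume that $f$ is nondecreasing. Let $\gamma$ be as in Proposition~\ref{prop:pih}, and fix an integer $c$ with $e^{\gamma c/4}>2\rho$.

Given a 2-CSP $\Phi$ with $M$ constraints, let $\ell$ be the least positive even integer with $g(\ell)\ge3M$. It is a computable function of $M$. Put $p=\ell$ and $r=c(\ell+2)$, so that $q=4c$ and $r\le2c\ell$.

Let $\Lambda$ be a prime field whose size lies between $\max\{\ell,|\Sigma|^{2/\ell}\}$ and four times that number. Associate with the letters of $\Sigma$ distinct polynomials over $\Lambda$ of degree less than $\ell/2$. Evaluating them at $\ell$ fixed points gives a code of length $p$, a Reed--Solomon code.

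Apply Lemma~\ref{lem:reduction}. We have $h\le3M\le g(\ell)$ and $s=2M\ell\le\ell\,g(\ell)$, so $G\in\cG_g$. Furthermore $|\Lambda|^r\le(4\ell)^r|\Sigma|^{4c}$, and hence
\[
n_0\ \le\ (8s\ell^2)^r\,(2s)^{4c}\,|\Sigma|^{12c}.
\]
The exponent $12c$ does not depend on $M$. The remaining factors, and the bound $T$ on $\alpha(G)$, are computable functions of $M$. We can therefore construct $G$ and run the algorithm in time $f'(M)\,|\Sigma|^{O(1)}$ for a computable $f'$.

If $\Phi$ is satisfiable, the algorithm returns at least $T/(2\rho)$ vertices. If $\Phi$ is $\gamma$-unsatisfiable, it returns at most $Te^{-\gamma c/4}<T/(2\rho)$ vertices. This contradicts Proposition~\ref{prop:pih}.
\end{proof}

Note that the proof uses ETH only through Proposition~\ref{prop:pih}.

\paragraph{Trade-offs for separators of size $m^b$.}
When the separators may be polynomially larger than $\sqrt m$, the wires can be much shorter.

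\begin{theorem}\label{thm:tradeoff}
Let $1/2<b<1$, $\beta\ge0$ and $\kappa\ge1$ satisfy
\[
\kappa<(1-\beta)\,\frac{b}{1-b}.
\]
Assuming ETH, \IS{} on $\cH_b$ cannot be approximated within a factor $2^{O((\log n)^\beta)}$ in time $2^{O((\log n)^\kappa)}$.
\end{theorem}

\begin{proof}
Choose rational numbers $D$ and $\tau$ with
\[
1<D\le\frac b{1-b}\qquad\text{and}\qquad\frac1{D(1-\beta)}<\tau<\frac1\kappa .
\]
Take an instance of the gap problem of Proposition~\ref{prop:pcp}(1). Apply Lemma~\ref{lem:reduction} with the identity code, $\ell=\lceil(2M)^{1/D}\rceil$ and $r=\lceil M^\tau\rceil$. Then $s=2M\le\ell^D$, so $G\in\cH_b$. The alphabet is fixed, so $\log n_0=O(M^\tau\log M)$.

The two cases of the lemma differ by a factor $2^{\Omega(M^{\tau-1/D})}$. The assumed approximation ratio is at most $2^{O(M^{\tau\beta}\log M)}$. Since $\tau\beta<\tau-1/D$, the algorithm distinguishes the two cases for all sufficiently large $M$. The total time is $2^{O(M^{\tau\kappa}\log^\kappa M)}$. As $\tau\kappa<1$, this contradicts Proposition~\ref{prop:pcp}.
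\end{proof}

The two bounds stated in the introduction are the cases $\kappa=1$ and $\beta=0$. Forests are $2$-colorable, so Theorems~\ref{thm:threshold} and~\ref{thm:tradeoff} also hold for \textsc{Maximum Induced Forest}, the complement of \textsc{Feedback Vertex Set}.

\paragraph{Tractability borders.}
A \emph{unit ball graph} in $\mathbb R^3$ has points as vertices, two of them being adjacent if their distance is at most $1$. Let $\cU$ be the class of triangle-free unit ball graphs in $\mathbb R^3$. On $\cU$, as on planar graphs, \IS{} has an efficient PTAS. The two classes behave very differently under substitution.

\begin{theorem}\label{thm:balls}
If $\mathcal P$ is the class of planar graphs, then \IS{} has a PTAS on $\mathcal P^*$. On $\cU^*$ it has a polynomial time $2^{O(\sqrt{\log n}\,\log\log n)}$-approximation. Assuming ETH, it has no polynomial time $2^{(\log n)^\beta}$-approximation on $\cU^*$ for any $\beta<1/2$.
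\end{theorem}

The algorithms need neither a substitution tree nor a geometric representation. They rest on the following two lemmas.

\begin{lemma}\label{lem:lift}
Let $\cC$ be hereditary. Suppose that a maximum weight independent set in graphs of $\cC$ can be approximated within $1-\varepsilon$ in time $t(\varepsilon)\,n^{O(1)}$. Then, given $G\in\cC^*$, an independent set of size at least $(1-\varepsilon)^{\log n}\alpha(G)$ can be found in time $t(\varepsilon)\,n^{O(1)}$.
\end{lemma}

\begin{proof}
Compute the modular decomposition of $G$~\cite{MS}. This is a substitution tree whose quotients are induced subgraphs of $G$ that are complete, edgeless or prime, where prime means having only trivial modules. A prime graph in $\cC^*$ belongs to $\cC$. So each quotient can be solved exactly or by the given algorithm.

We compute an independent set for every node $X$, from the leaves up. Weight each child by the size of its computed set, and mark one child with the most vertices. In the quotient, try both taking and omitting the marked child. In each case find a $(1-\varepsilon)$-approximation among the children that remain available. Keep the better outcome, and return the union of the sets of the chosen children.

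Let $\lambda_X(v)$ be the number of unmarked children on the path from $X$ down to the leaf $v$. For every independent $I\subseteq X$, the children that meet $I$ are independent in the quotient. One of the two trials treats the marked child as $I$ does, and loses the factor $1-\varepsilon$ only on the other children. By induction, the set computed for $X$ has size at least $\sum_{v\in I}(1-\varepsilon)^{\lambda_X(v)}$. An unmarked child has at most half the vertices of its parent, so $\lambda_X(v)\le\log n$.
\end{proof}

\begin{lemma}\label{lem:ballscheme}
For $0<\varepsilon\le1/2$, a maximum weight independent set in graphs of $\cU$ can be approximated within $1-\varepsilon$ in time $2^{O(\varepsilon^{-2}\log^2(1/\varepsilon))}\,n^{O(1)}$.
\end{lemma}

\begin{proof}
A cube of side $1/2$ contains at most two of the points. So degrees are bounded, and at most $O(i^3)$ vertices lie within graph distance $i\ge1$ of any vertex.

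Let $\delta$ be a small constant multiple of $\varepsilon$. Take a heaviest vertex $z$, and let $B_i$ be the set of vertices at distance at most $i$ from it. Choose the least $i$ with $w(B_{i+1})\le(1+\delta)w(B_i)$. Then
\[
(1+\delta)^iw(z)\le w(B_i)\le O\bigl((i+1)^3\bigr)\,w(z),
\]
and so $i=O(\delta^{-1}\log(1/\delta))$. Set $B_i$ aside, discard $B_{i+1}\setminus B_i$, and repeat on the remaining graph.

The discarded vertices carry at most a $\delta$ fraction of the total weight. As degrees are bounded, this is at most $\varepsilon$ times the optimum. There are no edges between the sets that were set aside. Each has $O((i+1)^3)$ vertices, and hence treewidth $O((i+1)^2)$ by the separator theorem of~\cite{MTTV}. Solve each of them exactly by dynamic programming.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
On planar graphs, Baker's scheme~\cite{Baker} has $t(\varepsilon)=2^{O(1/\varepsilon)}$. Lemma~\ref{lem:lift} with accuracy $\varepsilon/\log n$ gives a $(1-\varepsilon)$-approximation on $\mathcal P^*$ in time $n^{O(1/\varepsilon)}$. For $\cU^*$, combine Lemmas~\ref{lem:lift} and~\ref{lem:ballscheme} with $\varepsilon=\Theta(\log\log n/\sqrt{\log n})$.

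For the lower bound, let $H$ be an $N$-vertex graph as in Proposition~\ref{prop:pcp}(2). By a theorem of Eades, Symvonis and Whitesides~\cite{ESW}, $H$ can be drawn in polynomial time in a cube of side $O(\sqrt N)$, with vertices at points of $\mathbb Z^3$ and edges along internally disjoint lattice paths. Scale the drawing by $5$. The lattice points on the scaled drawing then form a unit ball graph that is a subdivision of $H$.

Whenever an edge of $H$ has become a path of even length, choose one of its scaled segments of length $5$. Replace the four interior points at positions $1,2,3,4$ by five points at positions $1,\frac74,\frac52,\frac{13}4,4$. This lengthens the path by one and creates no other adjacencies.

The resulting graph $H'$ belongs to $\cU$ and has $N'=O(N^{3/2})$ vertices. Every edge of $H$ has been subdivided an even number of times. By Poljak's observation~\cite{Poljak},
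\[
\alpha(H')=\alpha(H)+(N'-N)/2 .
\]
The two cases of Proposition~\ref{prop:pcp}(2) therefore give bounds on $\alpha(H')$ that differ by a factor $1+\Omega(N^{-1/2})$.

Choose a rational $\tau$ with $1/2<\tau<1$ and $\tau\beta<\tau-1/2$, and put $r=\lceil N^\tau\rceil$. The graph $(H')^r$ lies in $\cU^*$ and has $n=2^{O(N^\tau\log N)}$ vertices. Its gap is $2^{\Omega(N^{\tau-1/2})}$, which exceeds $2^{(\log n)^\beta}$ for large $N$. A polynomial time algorithm with the latter ratio would contradict Proposition~\ref{prop:pcp}.
\end{proof}

\end{document}
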